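\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title[Algebras of operators as Calkin algebras]{Can the algebra of operators on a classical Banach space be a Calkin algebra?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that none of $\B(\ell_2)$, $\B(c_0)$, $\B(\ell_p)$, $\B(L_p)$ and $\B(C[0,1])$ is isomorphic to the Calkin algebra $\B(X)/\K(X)$ of a separable Banach space $X$. The same is true of every von Neumann algebra which is not finite, and of the multiplier algebra of every stable $C^*$-algebra. These results extend to all spaces $X$ with the separable complementation property. They follow from a single obstruction: in such a Calkin algebra, a copy of $\B(\ell_p)$ never provides matrix coordinates which determine the elements of the corner it occupies. No approximation property and no additional set-theoretic axiom is assumed.
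\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

By Eidelheit's theorem, a Banach space $X$ can be recovered up to isomorphism from its algebra of operators $\B(X)$. Proper quotients of $\B(X)$ behave differently. For each non-zero separable reflexive space $Y$, Horv\'ath \cite{H} found a space $X$ and a non-injective homomorphism of $\B(X)$ onto $\B(Y)$. He showed that the kernel of any such homomorphism contains the inessential operators, hence the ideal $\K(X)$ of compact operators, and that in his examples it is strictly larger. Several of his proofs that a given $X$ admits no such homomorphism (the \emph{SHAI property}, studied further in \cite{JPS}) rest on excluding the smallest candidate for the kernel: one checks that the Calkin algebra
\[
\Cal(X):=\B(X)/\K(X)
\]
is not of the form $\B(Y)$. Here we fix $Y$ instead, and ask whether this smallest kernel occurs for some $X$. That is, can $\B(Y)$ be a Calkin algebra?

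This is an instance of the problem, recorded by Tarbard \cite{Tar}, of deciding which Banach algebras are Calkin algebras. Starting from the work of Argyros and Haydon \cite{AH}, many algebras have been realised on separable spaces. They include $C(K)$ for every compact metric space $K$ \cite{Mot} and the unitisation of $\K(c_0)$ \cite{MP}. Liu and Shen \cite{LS} added non-separable examples, such as $\prod_nM_n(\mathbb C)$ and the algebra of all upper triangular operators on $\ell_2$.

Much less is known on the negative side. Horv\'ath and Kania \cite{HK} proved by counting that some algebras of density at most the continuum are not Calkin algebras of separable spaces, and posed the problem of identifying classes of such algebras. A.~Acuaviva and P.~Acuaviva \cite{AA} constructed two special algebras which are not Calkin algebras of any space. We shall show that the most familiar algebras of operators form classes of the kind asked for in \cite{HK}.

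A Banach space has the \emph{separable complementation property} (SCP) if each of its separable subspaces lies in a separable complemented subspace. Separable spaces have the SCP, as do reflexive and, more generally, weakly compactly generated spaces \cite{AL}.

\begin{theorem}\label{thm:BY}
Let $X$ be a Banach space with the SCP. Let $Y$ be a Banach space containing a complemented copy of $c_0$, of $\ell_p$ for some $1\le p<\infty$, or of Tsirelson's space. Then $\Cal(X)$ is not isomorphic to $\B(Y)$. Consequently, every surjective algebra homomorphism $\B(X)\to\B(Y)$ is either injective or annihilates a non-compact operator.
\end{theorem}

The hypothesis on $Y$ holds for all infinite-dimensional Hilbert spaces and $L_p(\mu)$-spaces ($p<\infty$), for the Schatten classes, and for $C(K)$ with $K$ infinite and metrisable.

\begin{theorem}\label{thm:vN}
Let $X$ be a Banach space with the SCP.
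\begin{enumerate}
\item If $\Cal(X)$ is isomorphic to a von Neumann algebra $M$, then $M$ is finite.
\item $\Cal(X)$ is not isomorphic to the multiplier algebra of $\K(\ell_2)\otimes D$ for any non-zero $C^*$-algebra $D$.
\end{enumerate}
\end{theorem}

Every countable $\ell_\infty$-sum of matrix algebras is the Calkin algebra of a separable space \cite[Theorem~1.1 and Corollary~1.5]{LS}. So the atomic case is settled completely.

\begin{corollary}
An atomic von Neumann algebra with separable predual is isomorphic to the Calkin algebra of a separable Banach space if and only if it is finite.
\end{corollary}

Both theorems come from one obstruction. For a space $E$ with a normalised basis $(e_n)$, let $e_{ij}\in\B(E)$ be the matrix units and let $p_I$ be the basis projection associated with a finite set $I\subseteq\N$.

\begin{definition}\label{def:main}
The basis $(e_n)$ is \emph{block-stable} if $\sum_ka_k$ converges strongly whenever $I_1<I_2<\cdots$ are finite intervals and the operators $a_k=p_{I_k}a_kp_{I_k}$ are uniformly bounded.

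A non-zero continuous homomorphism $\theta$ from $\B(E)$ into a Banach algebra $A$ is \emph{determining} if $c=0$ is the only element of $\theta(1)A\theta(1)$ such that
\[
\theta(e_{ii})\,c\,\theta(e_{jj})=0\qquad(i,j\in\N).
\]
\end{definition}

The usual bases of $c_0$, $\ell_p$ and Tsirelson's space are block-stable.

\begin{theorem}\label{thm:main}
Let $E$ have a block-stable basis, and let $X$ be a Banach space. Suppose that either
\begin{enumerate}
\item $X$ is separable, or
\item $X$ has the SCP and the basis of $E$ is boundedly complete.
\end{enumerate}
Then there is no determining homomorphism $\B(E)\to\Cal(X)$.
\end{theorem}

The word ``determining'' cannot be omitted, since $a\mapsto a\otimes I$ embeds $\B(\ell_2)$ into $\Cal(\ell_2\otimes_2\ell_2)$.

The proof has two independent halves. In \textit{Section 2} we treat arbitrary Banach spaces, under the assumption that the diagonal matrix units lift.

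\begin{theorem}\label{thm:diag}
Let $E$ have a block-stable basis, let $X$ be any Banach space, and let $\theta\colon\B(E)\to\Cal(X)$ be a unital determining homomorphism. Then $X$ has no unconditional Schauder decomposition whose coordinate projections $P_n$ satisfy $P_n+\K(X)=\theta(e_{nn})$ for all $n$.
\end{theorem}

In \textit{Section 3} we construct such a decomposition in the separable case, after changing $X$ by a Fredholm operator and passing to a corner. The tool is a lifting theorem for compact groups.

\begin{theorem}\label{thm:lift}
Let $X$ be a separable Banach space, $G$ a compact metrisable group, and $\varphi$ a homomorphism from $G$ into the invertible group of $\Cal(X)$. Suppose that there is a bounded map $g\mapsto T_g\in\B(X)$, Borel for the strong operator topology, such that $T_g+\K(X)=\varphi(g)$ for Haar almost every $g$.

Then there are a separable Banach space $\widetilde X$, a strongly continuous isometric representation $\lambda$ of $G$ on $\widetilde X$, and operators $U\colon\widetilde X\to X$ and $V\colon X\to\widetilde X$, inverse to each other modulo compact operators, such that
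\[
U\lambda_gV+\K(X)=\varphi(g)\qquad(g\in G).
\]
\end{theorem}

In \textit{Section 4} we pass to spaces with the SCP and deduce Theorems \ref{thm:BY} and \ref{thm:vN}. We also obtain the following result, which places no restriction on the density of $X$.

\begin{proposition}\label{prop:unc}
Let $1<p<\infty$, and let $X$ be any Banach space with $\Cal(X)$ isomorphic to $\B(\ell_p)$. Then no complemented subspace of $X$ has an unconditional Schauder decomposition into infinitely many non-zero subspaces.
\end{proposition}

We have not been able to remove the hypothesis on $X$ from Theorem \ref{thm:BY} altogether. In particular, we leave open whether $\B(\ell_2)$ is the Calkin algebra of some space which fails the SCP and has no infinite unconditional decomposition. Our method also says nothing about factors of type $\mathrm{II}_1$.

Some ideas are borrowed. Block-diagonal subalgebras, measurable selection and the correction of approximate homomorphisms are central to Farah's work on the Calkin algebra of $\ell_2$ \cite{F}. Correction by averaging over a compact group goes back to \cite{GKR,Kaz}; for the use of the regular representation in such arguments, see \cite{DOT}. Lemma \ref{lem:basic}(2) is in the spirit of Kalton's results on series of compact operators \cite{Kal}. In Section 4 we factor out a separable subspace to dispose of countably many compact errors; a device of this kind appears in \cite{AA}.

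\subsection{Preliminaries}

\subsubsection{Banach spaces and Calkin algebras}
Scalars are complex. The quotient map $\B(X)\to\Cal(X)$ is denoted by $\pi$. A surjective homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous, by Johnson's theorem \cite[Theorem~5.1.5]{D}. Thus the algebra isomorphisms in Theorems \ref{thm:BY} and \ref{thm:vN} and in Proposition \ref{prop:unc} are automatically homeomorphisms.

We shall use the following standard fact several times.

\begin{lemma}\label{lem:riesz}
Let $R$ be an operator on a Banach space such that some power of $R^2-R$ is compact. Then there is a function $u$, holomorphic near the spectrum of $R$, such that $R+(R^2-R)u(R)$ is an idempotent.
\end{lemma}

\begin{proof}
By the spectral mapping theorem the spectrum of $R$ is countable, so it misses a line $\operatorname{Re}z=r$ with $0<r<1$. Let $f$ be $0$ to the left of this line and $1$ to its right. Since $f(z)-z$ vanishes at $0$ and $1$, we can take $u(z)=(f(z)-z)/(z^2-z)$.
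\end{proof}

In particular, every idempotent $p\in\Cal(X)$ is of the form $\pi(P)$ for an idempotent $P\in\B(X)$. We then identify $\Cal(PX)$ with $p\Cal(X)p$.

\subsubsection{Bases and matrices}
Taking singletons for the intervals in Definition \ref{def:main}, we see that a block-stable basis is unconditional. We always renorm $E$ so that the basis is normalised and $1$-unconditional. Then $p_A$ is defined for every $A\subseteq\N$, and $\|e_{ij}\|=1$. The norm of a matrix always means its operator norm on $E$.

Block-stability is clear for $c_0$ and $\ell_p$. For Tsirelson's space, with basis $(t_n)$, it follows from \cite[Proposition~II.4]{CS}: a normalised block sequence supported on successive intervals $I_k$ is equivalent, with absolute constants, to $(t_{\min I_k})$.

If $\theta$ is determining, then every $\theta(e_{nn})$ is non-zero. Indeed, if one of them vanished then all would, because $e_{ii}=e_{in}e_{nn}e_{ni}$, and this would force $\theta(1)=0$.

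\subsubsection{Category and measurability}
If $\mathcal A$ is a non-meagre subset of a Polish space, there is a non-empty open set such that $\mathcal A$ has non-meagre intersection with each of its non-empty open subsets.

If $X$ is separable, closed balls of $\B(X)$ are Polish in the strong operator topology. We call a bounded $\B(X)$-valued map \emph{Borel} if it is Borel for this topology. Products of such maps are Borel, and their integrals are taken pointwise on $X$.

We shall need the Jankov--von Neumann theorem \cite[Theorems~18.1 and~21.10]{Ke}: if $G,Z$ are Polish and a Borel set $\Gamma\subseteq G\times Z$ projects onto $G$, then $\Gamma$ contains the graph of a universally measurable map $G\to Z$.

\section{When the diagonal lifts}

This section is devoted to Theorem \ref{thm:diag}. Throughout, $\theta\colon\B(E)\to\Cal(X)$ is unital and determining. We assume, towards a contradiction, that $(P_n)$ are the coordinate projections of an unconditional decomposition of $X$ with $\pi(P_n)=\theta(e_{nn})$. After renorming $X$, we have $\|\sum_n\mu_nP_n\|\le1$ whenever $|\mu_n|\le1$. Put $P_I=\sum_{n\in I}P_n$.

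We shall first choose lifts of finite matrices which are almost linear and almost multiplicative far from the origin. With these we shall build a sequence of rank-one operators contradicting part (2) of the next lemma.

\begin{lemma}\label{lem:basic}
Let $I_1<I_2<\cdots$ be finite intervals.
\begin{enumerate}
\item $\|\sum_{k\in F}P_{I_k}TP_{I_k}\|\le\|T\|$ for every $T\in\B(X)$ and every finite $F\subseteq\N$.
\item If the operators $K_k=P_{I_k}K_kP_{I_k}$ are compact and the partial sums of $\sum_kK_k$ are bounded, then $\|K_k\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum is the average of $(\sum_{k\in F}\pm P_{I_k})\,T\,(\sum_{k\in F}\pm P_{I_k})$ over all choices of signs, the same signs being used on both sides.

(2) The partial sums are bounded, and eventually constant on each $P_nX$, so they converge strongly to an operator $K$. Every $P_iKP_j$ is compact. Since $\theta$ is determining, $K$ is compact. Now $P_{I_k}\to0$ strongly, and so $\|K_k\|=\|P_{I_k}K\|\to0$.
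\end{proof}

Let $\M$ be the countable set of finitely supported matrices of norm at most one with entries in $\mathbb Q+i\mathbb Q$. For non-zero $a\in\M$, let $I(a)$ be the smallest interval $I$ with $a=p_Iap_I$. We say that $a$ lies \emph{beyond $n$} if $a=0$ or $\min I(a)\ge n$. In this section, a \emph{lift} of $a$ is an operator $R\in\B(X)$ such that
\[
R=P_{I(a)}RP_{I(a)}\qquad\text{and}\qquad\pi(R)=\theta(a).
\]

A \emph{chain} is a sequence $(a_k)$ of non-zero elements of $\M$ with $I(a_1)<I(a_2)<\cdots$. A sequence $(R_k)$ of lifts of its terms is \emph{summable} if the partial sums of $\sum_kR_k$ are bounded. Multiplying by a suitable $P_I$ shows that subsequences of summable sequences are summable. By Lemma \ref{lem:basic}(2), any two summable sequences of lifts of the same chain satisfy
\begin{equation}\label{eq:unique}
\|R_k-R_k'\|\to0.
\end{equation}

\begin{proposition}\label{prop:tau}
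One can choose a lift $\tau(a)$ of each non-zero $a\in\M$ in such a way that every chain has a subchain $(a_k)$ for which $(\tau(a_k))$ is summable.
\end{proposition}

\begin{proof}
For each chain $\beta=(a_k)$, block-stability allows us to choose $T_\beta\in\B(X)$ with $\pi(T_\beta)=\theta(\sum_ka_k)$. For a term $a$ of $\beta$ put
\[
T_\beta(a)=P_{I(a)}T_\beta P_{I(a)}.
\]
This is a lift of $a$, and $(T_\beta(a_k))$ is summable by Lemma \ref{lem:basic}(1). It suffices to find $\tau$ such that
\begin{equation}\label{eq:canon}
\|\tau(a_k)-T_\beta(a_k)\|\to0\qquad\text{for every chain }\beta=(a_k),
\end{equation}
because we can then pass to a subchain along which these norms have finite sum.

Give $\M$ the discrete topology. The set $\mathcal C$ of all chains is closed in $\M^{\N}$, hence Polish. For a finite chain $s$, let $[s]$ be the open set of chains which begin with $s$. If $\mathcal A\subseteq\mathcal C$, $R$ is a lift of $a$, and $\delta>0$, put
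\[
\mathcal A(a,R,\delta)=\{\gamma\in\mathcal A:\ a\text{ is a term of }\gamma\text{ and }\|T_\gamma(a)-R\|\le\delta\}.
\]
Call $R$ \emph{$\delta$-popular for $\mathcal A$} if this set is non-meagre.

\smallskip
\noindent\textit{Step 1. If $\mathcal A$ is non-meagre, $\delta>0$ and $\beta=(a_k)$ is a chain, then $T_\beta(a_k)$ is $\delta$-popular for $\mathcal A$ for all large $k$.}

Let $\mathcal A_n$ consist of those $\gamma\in\mathcal A$ such that $\|T_\gamma(a_k)-T_\beta(a_k)\|\le\delta$ whenever $k\ge n$ and $a_k$ is a term of $\gamma$. Applying \eqref{eq:unique} to the common terms of $\beta$ and $\gamma$, when there are infinitely many, we get $\mathcal A=\bigcup_n\mathcal A_n$. Fix $n$ with $\mathcal A_n$ non-meagre. There is a finite chain $s$ such that $\mathcal A_n\cap[t]$ is non-meagre for every finite chain $t$ extending $s$. For all large $k\ge n$ we may take $t$ to be $s$ followed by $a_k$. Then $\mathcal A_n\cap[t]\subseteq\mathcal A(a_k,T_\beta(a_k),\delta)$, as required.

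It follows that, for some $n$, every non-zero $a\in\M$ beyond $n$ has a lift which is $\delta$-popular for $\mathcal A$. Otherwise we could form a chain of matrices having no such lift.

\smallskip
\noindent\textit{Step 2. For each $\varepsilon>0$ there are non-meagre sets $\mathcal A,\mathcal A'$ and numbers $\delta>0$, $n\in\N$ with the following property. If $a$ lies beyond $n$, and $R,R'$ are lifts of $a$ which are $\delta$-popular for $\mathcal A$ and $\mathcal A'$ respectively, then $\|R-R'\|\le\varepsilon$.}

Suppose not. Choose $C$ so that $\mathcal A_0=\mathcal A_0'=\{\gamma\in\mathcal C:\|T_\gamma\|\le C\}$ is non-meagre. We can then recursively choose a chain $(a_k)$ and lifts $R_k,R_k'$ of $a_k$ such that $\|R_k-R_k'\|>\varepsilon$ and both sets
\[
\mathcal A_k=\mathcal A_{k-1}(a_k,R_k,2^{-k}),\qquad
\mathcal A_k'=\mathcal A_{k-1}'(a_k,R_k',2^{-k})
\]
are non-meagre. Given $m$, take any $\gamma\in\mathcal A_m$. The matrices $a_1,\dots,a_m$ are terms of $\gamma$, so Lemma \ref{lem:basic}(1) gives
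\[
\Big\|\sum_{k\le m}R_k\Big\|\le\Big\|\sum_{k\le m}T_\gamma(a_k)\Big\|+1\le C+1.
\]
Thus $(R_k)$ is summable, and likewise so is $(R_k')$. This contradicts \eqref{eq:unique}.

\smallskip
\noindent\textit{Step 3. Construction of $\tau$.}

Apply Step 2 with $\varepsilon=2^{-m}$. Let $\tau_m(a)$ be a lift of $a$ which is $\delta$-popular for $\mathcal A'$ if there is one, and an arbitrary lift otherwise. By Steps 1 and 2,
\begin{equation}\label{eq:taum}
\limsup_k\|\tau_m(a_k)-T_\beta(a_k)\|\le2^{-m}\qquad\text{for every chain }\beta=(a_k).
\end{equation}
Hence there is $n_m$ such that $\|\tau_m(a)-\tau_{m+1}(a)\|\le2^{1-m}$ for all non-zero $a$ beyond $n_m$; otherwise a chain of exceptions would violate \eqref{eq:taum} for $m$ or for $m+1$. We may assume that $n_1<n_2<\cdots$. Put $\tau(a)=\tau_m(a)$ if $n_m\le\min I(a)<n_{m+1}$, and $\tau(a)=\tau_1(a)$ if $\min I(a)<n_1$. For $a$ beyond $n_l$ we have
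\[
\|\tau(a)-\tau_l(a)\|\le\sum_{m\ge l}2^{1-m}=2^{2-l}.
\]
Together with \eqref{eq:taum}, this proves \eqref{eq:canon}.
\end{proof}

Fix such a map $\tau$, and put $\tau(0)=0$.

\begin{lemma}\label{lem:almost}
There is $C\ge1$ such that for each $\varepsilon>0$ there is $n$ with the following property. For all $a,b\in\M$ beyond $n$,
\[
\|\tau(a)\|\le C,\qquad\|\tau(ab)-\tau(a)\tau(b)\|\le\varepsilon,
\]
and, whenever $\mu\in\mathbb Q+i\mathbb Q$, $|\mu|\le1$ and $\mu a+b\in\M$,
\[
\|\tau(\mu a+b)-\mu\tau(a)-\tau(b)\|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
If there were no $C$ and $n$ for which the first inequality holds, we could form a chain with $\|\tau(a_k)\|\to\infty$. This is excluded by Proposition \ref{prop:tau}.

Suppose that one of the other two inequalities fails for a fixed $\varepsilon$ and every $n$. Choose counterexamples $a_k,b_k$ (and $\mu_k$), supported on intervals $J_1<J_2<\cdots$. Let $c_k$ be $a_kb_k$ or $\mu_ka_k+b_k$, as appropriate. Using Proposition \ref{prop:tau} three times, pass to a subsequence for which $\sum\tau(a_k)$, $\sum\tau(b_k)$ and $\sum\tau(c_k)$ all have bounded partial sums. Since
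\begin{align*}
\sum_{k\le m}\tau(a_k)\tau(b_k)&=\Big(\sum_{k\le m}\tau(a_k)\Big)\Big(\sum_{k\le m}\tau(b_k)\Big),\\
\sum_{k\le m}\mu_k\tau(a_k)&=\Big(\sum_{k\le m}\mu_kP_{J_k}\Big)\Big(\sum_{k\le m}\tau(a_k)\Big),
\end{align*}
the errors $K_k=\tau(c_k)-\tau(a_k)\tau(b_k)$, or $K_k=\tau(c_k)-\mu_k\tau(a_k)-\tau(b_k)$, also have bounded partial sums. They are compact and satisfy $K_k=P_{J_k}K_kP_{J_k}$. Lemma \ref{lem:basic}(2) gives $\|K_k\|\to0$, a contradiction.
\end{proof}

The next lemma produces a sequence of vectors which approximate matrix units carry into one another with summable errors.

\begin{lemma}\label{lem:transport}
Let $C\ge1$ and $\eta_j=(2C)^{-j}/(16C)$. Let $(u_{ij})_{i,j\in\N}$ be operators on a Banach space such that $\|u_{11}\|\ge1$ and
\[
\|u_{ij}\|\le C,\qquad\|u_{ij}u_{jl}-u_{il}\|\le\eta_{\min\{i,j,l\}}\qquad(i,j,l\in\N).
\]
Then there are vectors $z_j$ such that, with $x_j=u_{jj}z_j$,
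\[
\|z_j\|\le2C,\qquad\|x_j\|\ge\frac1{4C},\qquad\|u_{jN}z_N-x_j\|\le6C^2\eta_j\quad(j\le N).
\]
\end{lemma}

\begin{proof}
Choose a unit vector $z_1$ with $\|u_{11}z_1\|\ge1/2$, and put $z_{j+1}=u_{j+1,j}z_j$. For $j<N$ let $v_{Nj}=u_{N,N-1}\cdots u_{j+1,j}$, so that $z_N=v_{Nj}z_j$. We claim that
\[
\|v_{Nj}-u_{Nj}\|\le2\eta_j.
\]
The left-hand side is zero for $j=N-1$. For smaller $j$ we use downward induction and $v_{Nj}=v_{N,j+1}u_{j+1,j}$, which give the bound $2C\eta_{j+1}+\eta_j=2\eta_j$.

In particular $\|z_N\|\le C+2\eta_1\le2C$. For $j<N$,
\[
\|u_{jN}z_N-x_j\|\le\big(C\|v_{Nj}-u_{Nj}\|+\|u_{jN}u_{Nj}-u_{jj}\|\big)\|z_j\|\le6C^2\eta_j,
\]
and for $j=N$ the left-hand side is zero. Finally, $\|u_{1N}x_N-u_{1N}z_N\|\le2C\eta_1$, so
\[
\|u_{1N}x_N-x_1\|\le8C^2\eta_1=\tfrac14.
\]
As $\|x_1\|\ge1/2$, it follows that $C\|x_N\|\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
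Take $C$ from Lemma \ref{lem:almost} and $(\eta_j)$ from Lemma \ref{lem:transport}; note that $\sum_j\eta_j\le1/(16C^2)$. Choose $m_1<m_2<\cdots$ so that the conclusions of Lemma \ref{lem:almost} hold beyond $m_j$ with $\varepsilon=\eta_j$. Put $u_{ij}=\tau(e_{m_im_j})$. Since $\pi(u_{11})$ is a non-zero idempotent, $\|u_{11}\|\ge1$. Thus Lemma \ref{lem:transport} applies, and provides vectors $z_j$ and $x_j\in P_{m_j}X$.

Let $c_1,\dots,c_N\in\mathbb Q+i\mathbb Q$ satisfy $\|\sum_jc_je_{m_j}\|\le1$. The matrices
\[
w_j=\sum_{i=j}^Nc_ie_{m_im_N}\quad(1\le j\le N),\qquad w_{N+1}=0,
\]
belong to $\M$, the matrix $w_j$ lies beyond $m_j$, and $w_j=c_je_{m_jm_N}+w_{j+1}$. Hence
\[
\|\tau(w_j)-c_ju_{jN}-\tau(w_{j+1})\|\le\eta_j.
\]
Summing over $j$, we get $\|\sum_{j\le N}c_ju_{jN}\|\le\|\tau(w_1)\|+1\le2C$. Applying this operator to $z_N$ gives
\[
\Big\|\sum_{j\le N}c_jx_j\Big\|\le4C^2+6C^2\sum_j\eta_j\le5C^2.
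\]
By density and homogeneity, for all scalars $c_j$,
\begin{equation}\label{eq:upper}
\Big\|\sum_{j\le N}c_jx_j\Big\|\le5C^2\Big\|\sum_{j\le N}c_je_{m_j}\Big\|.
\end{equation}

The operators $u_{ij}'=u_{ji}^*$ on $X^*$ also satisfy the hypotheses of Lemma \ref{lem:transport}. Repeat the argument with the rows $\sum_{i=j}^Nd_ie_{m_Nm_i}$ in place of the columns $w_j$. We obtain functionals $f_j=P_{m_j}^*f_j$ with $\|f_j\|\ge1/(4C)$ and
\begin{equation}\label{eq:upperdual}
\Big\|\sum_{j\le N}d_jf_j\Big\|\le5C^2\Big\|\sum_{j\le N}d_je_{m_j}^*\Big\|
\end{equation}
for all scalars $d_j$. As the basis is $1$-unconditional, \eqref{eq:upperdual} yields $\|\sum_{j\le N}f_j(x)e_{m_j}\|\le5C^2\|x\|$ for $x\in X$.

Define $K_jx=f_j(x)x_j$. These are rank-one operators with $K_j=P_{m_j}K_jP_{m_j}$. By \eqref{eq:upper} and the last estimate, their partial sums are bounded by $25C^4$. On the other hand, $\|K_j\|\ge1/(16C^2)$ for all $j$. This contradicts Lemma \ref{lem:basic}(2).
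\end{proof}

\section{Constructing lifts on separable spaces}

\subsection{First remarks}

In this section $X$ is separable. Fix finite-dimensional subspaces $F_1\subseteq F_2\subseteq\cdots$ with dense union, and let $q_n\colon X\to X/F_n$ be the quotient maps. An operator $S\in\B(X)$ is compact if and only if $\|q_nS\|\to0$. The functions $S\mapsto\|q_nS\|$ are lower semicontinuous for the strong operator topology.

\begin{remark}\label{rem:integral}
Let $s$ be a bounded Borel $\B(X)$-valued map on a probability space. If $s$ is compact almost everywhere, then $\|q_n\int s\|\le\int\|q_ns\|\to0$ by dominated convergence, so $\int s$ is compact (a well-known fact, see \cite{V}). Consequently, if $\pi(s)=c$ almost everywhere for a fixed $c\in\Cal(X)$, then $\pi(\int s)=c$.
\end{remark}

Let $G$ be a compact metrisable group with normalised Haar measure, and let $L=L_2(G;X)$ be the Bochner space. Let $\tilde q_n\colon L\to L_2(G;X/F_n)$ be the operator induced by $q_n$. We consider two classes of operators:
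\begin{itemize}
\item $\mathcal I$ consists of the operators $S$ with values in $L$ such that $\|\tilde q_nS\|\to0$;
\item $\mathcal J$ consists of the operators defined on $L$ whose restriction to each $L_2(G;F_n)$ is compact.
\end{itemize}
Both classes are closed under sums. The class $\mathcal I$ is stable under composition on the right, and $\mathcal J$ under composition on the left.

\begin{lemma}\label{lem:kernels}\
\begin{enumerate}
\item If $S'\in\mathcal J$ and $S\in\mathcal I$, then $S'S$ is compact.
\item Let $s\colon G\times G\to\B(X)$ be bounded and Borel, and define $S\in\B(L)$ by $(S\xi)(g)=\int s(g,k)\xi(k)\,dk$. Then $S\in\mathcal J$. If the kernel $s$ is compact almost everywhere, then also $S\in\mathcal I$.
\item If $s\colon G\to\B(X)$ is bounded and Borel, then the operator $\xi\mapsto\int s(k)\xi(k)\,dk$ from $L$ to $X$ belongs to $\mathcal J$.
\end{enumerate}
\end{lemma}

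\begin{proof}
(1) Approximation by simple functions shows that $\|\tilde q_n\xi\|$ is the distance from $\xi$ to $L_2(G;F_n)$. So, given $\varepsilon>0$, the image under $S$ of the unit ball lies within $\varepsilon$ of a bounded subset of some $L_2(G;F_n)$. The operator $S'$ maps that subset to a relatively compact set.

(2) The map $(g,k)\mapsto s(g,k)|_{F_n}$ belongs to $L_2(G\times G;\B(F_n,X))$. It is therefore a limit in that space of finite sums of functions of the form $\alpha(g)\beta(k)B$, with $\alpha,\beta\in L_2(G)$ and $B\in\B(F_n,X)$. These sums define finite-rank operators on $L_2(G;F_n)$, which converge in norm to the restriction of $S$ by the Cauchy--Schwarz inequality. If $s$ is compact almost everywhere, then
\[
\|\tilde q_nS\|^2\le\iint\|q_ns(g,k)\|^2\,dk\,dg\longrightarrow0.
\]

(3) Apply (2) to a kernel which does not depend on $g$.
\end{proof}

\subsection{The construction}

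\begin{proof}[Proof of Theorem \ref{thm:lift}]
Right translation, $(\lambda_h\xi)(g)=\xi(gh)$, is a strongly continuous isometric representation of $G$ on $L$. Define $J\colon X\to L$, $R\colon L\to X$ and $\Pi\colon L\to L$ by
\[
(Jx)(g)=T_gx,\qquad R\xi=\int T_{k^{-1}}\xi(k)\,dk,\qquad(\Pi\xi)(g)=\int T_{gk^{-1}}\xi(k)\,dk.
\]
The operator $\Pi$ commutes with every $\lambda_h$. By Remark \ref{rem:integral},
\begin{equation}\label{eq:RJ}
\pi(R\lambda_hJ)=\pi\Big(\int T_{k^{-1}}T_{kh}\,dk\Big)=\varphi(h)\qquad(h\in G).
\end{equation}

The operators $\Pi$, $JR$ and $\Pi^2$ have the kernels
\[
T_{gk^{-1}},\qquad T_gT_{k^{-1}},\qquad\int T_{gh^{-1}}T_{hk^{-1}}\,dh.
\]
Each of these is mapped by $\pi$ to $\varphi(gk^{-1})$ for almost every $(g,k)$. By Lemma \ref{lem:kernels}, both $\Pi-JR$ and $\Pi^2-\Pi$ lie in $\mathcal I\cap\mathcal J$, and $(\Pi^2-\Pi)^2$ is compact. Lemma \ref{lem:riesz} gives an idempotent
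\[
\Pi'=\Pi+(\Pi^2-\Pi)u(\Pi)=\Pi+u(\Pi)(\Pi^2-\Pi),
\]
which commutes with every $\lambda_h$. The first expression shows that $D:=\Pi'-JR$ belongs to $\mathcal I$. The second shows that $\Pi'\in\mathcal J$.

Let $\widetilde X=\Pi'L$. This is a separable $\lambda$-invariant subspace of $L$. Put $U=R|_{\widetilde X}$ and $V=\Pi'J$. For $h\in G$,
\[
U\lambda_hV=(R\lambda_hJ)(RJ)+R\lambda_hDJ.
\]
The last term is compact. Indeed, $R\in\mathcal J$ and $\lambda_h$ preserves each $L_2(G;F_n)$, so $R\lambda_h\in\mathcal J$, while $D\in\mathcal I$. Hence \eqref{eq:RJ} gives $\pi(U\lambda_hV)=\varphi(h)$. In particular $UV-I_X$ is compact. Finally, $VU$ is the restriction to $\widetilde X$ of $\Pi'JR=\Pi'-\Pi'D$, and $\Pi'D$ is compact. So $VU-I_{\widetilde X}$ is compact as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $\theta\colon\B(E)\to\Cal(X)$ is determining. Replacing $X$ by the range of an idempotent which lifts $\theta(1)$, we may assume that $\theta$ is unital. Regard $G=\{-1,1\}^{\N}$ as a group of diagonal isometries of $E$.

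\smallskip
\noindent\textit{Step 1. A measurable choice of lifts.}
Choose $H_n\in\B(X)$ with $\pi(H_n)=\theta(e_{nn})$. Let $Z$ be a closed ball of $\B(X)$ which contains a preimage of every $\theta(g)$, $g\in G$. Since $\theta$ is determining, the equation $\pi(T)=\theta(g)$ is equivalent to
\[
\inf_n\|q_n(H_iTH_j-\delta_{ij}g_iH_i)\|=0\qquad\text{for all }i,j\in\N.
\]
Thus $\{(g,T)\in G\times Z:\pi(T)=\theta(g)\}$ is Borel. Choose a universally measurable selection by the Jankov--von Neumann theorem, and change it on a null set to make it Borel. This verifies the hypothesis of Theorem \ref{thm:lift} for $\varphi=\theta|_G$.

With $\widetilde X$, $U$, $V$ as in that theorem, $S\mapsto USV$ induces an isomorphism of $\Cal(\widetilde X)$ onto $\Cal(X)$. Replacing $X$ by $\widetilde X$, we may therefore assume that there is a strongly continuous isometric representation $\lambda$ of $G$ on $X$ with $\pi(\lambda_g)=\theta(g)$ for all $g$.

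\smallskip
\noindent\textit{Step 2. An unconditional decomposition.}
For $A\subseteq\N$ let $\sigma_A=1-2p_A\in G$, and put
\[
Q_A=\tfrac12(I_X-\lambda_{\sigma_A}).
\]
This is an idempotent of norm at most one, and $\pi(Q_A)=\theta(p_A)$. For finite $S\subseteq\N$ let
\[
X_S=\Big\{x\in X:\ \lambda_gx=\Big(\prod_{n\in S}g_n\Big)x\ \text{ for all }g\in G\Big\}.
\]
These subspaces are linearly independent. Their span is dense: each $x$ is the limit of its averages over the subgroups $\{g:g_1=\dots=g_n=1\}$, and the $n$th average lies in the span of the $X_S$ with $S\subseteq\{1,\dots,n\}$. On $X_S$, the operator $Q_A$ is the identity if $|S\cap A|$ is odd, and zero otherwise.

We claim that there is a set $N=\{n\in\N:n\ge n_0\}$ such that $|S\cap N|\le1$ whenever $X_S\ne\{0\}$. If not, we can choose sets $S_k$ with $X_{S_k}\ne\{0\}$, and points $n_k<m_k$ in $S_k$, such that $n_{k+1}>\max S_k$. Deciding successively whether to include $n_k$ and $m_k$, we find sets $A\subseteq\{n_k:k\in\N\}$ and $B\subseteq\{m_k:k\in\N\}$ such that $|S_k\cap A|$ and $|S_k\cap B|$ are odd for every $k$. Then $Q_AQ_B$ is the identity on the infinite-dimensional span of the spaces $X_{S_k}$. But $A\cap B=\emptyset$, so $\pi(Q_AQ_B)=\theta(p_Ap_B)=0$. This contradiction proves the claim.

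By checking on each $X_S$, we now see that the idempotents $P_n=Q_{\{n\}}$, $n\in N$, are mutually orthogonal, and that $\sum_{n\in F}P_n=Q_F$ for finite $F\subseteq N$. These sums have norm at most one, so $\sum_{n\in N}P_n$ converges strongly and unconditionally to $Q_N$. Thus $(P_n)_{n\in N}$ defines an unconditional decomposition of $Q_NX$.

The basis $(e_n)_{n\in N}$ of $p_NE$ is block-stable, and $\theta$ restricts to a unital determining homomorphism
\[
\B(p_NE)\longrightarrow\theta(p_N)\Cal(X)\theta(p_N)=\Cal(Q_NX).
\]
Since $\pi(P_n)=\theta(e_{nn})$, this contradicts Theorem \ref{thm:diag}.
\end{proof}

\section{Non-separable spaces and the main applications}

Part (2) of Theorem \ref{thm:main} is contained in the following proposition.

\begin{proposition}\label{prop:scp}
Let $X$ have the SCP, let $E$ have a block-stable basis, and suppose that $\theta\colon\B(E)\to\Cal(X)$ is determining. Let $P$ be an idempotent with $\pi(P)=\theta(1)$. Then $PX$ contains a copy of $E$, and the basis of $E$ is not boundedly complete.
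\end{proposition}

\begin{proof}
Let $\mathfrak D$ be the countable algebra over $\mathbb Q+i\mathbb Q$ generated by $1$ and the matrix units. There is a constant $C$ for which we can choose $T_a\in\B(X)$, $a\in\mathfrak D$, with
\[
\pi(T_a)=\theta(a),\qquad\|T_a\|\le C\|a\|,\qquad T_1=P.
\]

We first show that $T_{e_{11}}$ has non-separable range. Otherwise every $T_{e_{jj}}$ has separable range, as it is a compact perturbation of $T_{e_{j1}}T_{e_{11}}T_{e_{1j}}$. Take a projection $Q$ onto a separable subspace containing all these ranges. Then $(I_X-Q)T_{e_{jj}}=0$ for all $j$, and since $\theta$ is determining, $P(I_X-Q)P$ is compact. Hence $PX$ is separable, contrary to Theorem \ref{thm:main}(1).

Choose closed separable subspaces $X_0\subseteq X_1\subseteq X_2$ of $X$ such that:
\begin{itemize}
\item $X_0$ contains the ranges of the compact operators $T_{\mu a+b}-\mu T_a-T_b$ and $T_{ab}-T_aT_b$, for $a,b\in\mathfrak D$ and $\mu\in\mathbb Q+i\mathbb Q$;
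\item $X_0$ and $X_2$ are invariant under every $T_a$;
\item $X_1$ is complemented in $X$.
\end{itemize}
The operators $T_a$ induce a bounded homomorphism $\mathfrak D\to\B(X/X_0)$. It extends to a bounded homomorphism $\rho$ on the norm closure of $\mathfrak D$ in $\B(E)$. Choose $z\in\Ran T_{e_{11}}$ outside $X_2$, and $f\in X^*$ vanishing on $X_2$ with $f(z)=1$.

The formula $y\mapsto\rho(y\otimes e_1^*)(z+X_0)$ defines an operator $E\to X/X_0$. Compose it with the quotient map onto $X/X_1$, then with a bounded linear right inverse of $X\to X/X_1$, and finally with $P$. We obtain an operator $V\colon E\to PX$ such that
\[
Ve_m-T_{e_{m1}}z\in X_2\qquad(m\in\N).
\]
The functionals $g_n=f\circ T_{e_{1n}}$ vanish on $X_2$. Since $f$ vanishes on $X_0$ and $T_{e_{11}}z-z\in X_0$, they satisfy
\begin{equation}\label{eq:gn}
g_n(Ve_m)=\delta_{nm},\qquad g_n\circ P=g_n,\qquad g_n\circ T_{e_{jj}}=\delta_{nj}g_j.
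\end{equation}
For $d_n\in\mathbb Q+i\mathbb Q$ we also have $\sum_{n\le N}d_ng_n=f\circ T_a$, where $a=\sum_{n\le N}d_ne_{1n}$ has norm $\|\sum_{n\le N}d_ne_n^*\|$. By duality,
\begin{equation}\label{eq:rows}
\Big\|\sum_{n\le N}g_n(x)e_n\Big\|\le C\|f\|\,\|x\|\qquad(x\in X,\ N\in\N).
\end{equation}
Taking $x=Vy$ shows that $V$ is an isomorphic embedding.

Suppose that the basis is boundedly complete. By \eqref{eq:rows}, $Wx=\sum_ng_n(x)e_n$ then defines an operator $W\colon X\to E$. By \eqref{eq:gn}, we have $WV=I_E$ and $WP=W$, and each $WT_{e_{jj}}$ has rank at most one. So $S=VW$ is an idempotent of infinite rank with $S=PSP$ and $\pi(S)\theta(e_{jj})=0$ for all $j$. This is impossible, as $\theta$ is determining.
\end{proof}

\begin{remark}\label{rem:orth}
If $Y$ is separable, then every bounded family of non-zero, mutually orthogonal idempotents in $\B(Y)$ is countable. Indeed, unit vectors chosen in their ranges are uniformly separated.
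\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:BY}]
Let $E$ be a complemented subspace of $Y$ isomorphic to one of the listed spaces, and suppose that $\Cal(X)$ is isomorphic to $\B(Y)$. The corner $\B(E)$ of $\B(Y)$ gives a homomorphism $\theta\colon\B(E)\to\Cal(X)$ which is an isomorphism onto $\theta(1)\Cal(X)\theta(1)$. It is determining, because an operator on $E$ is determined by its matrix. The bases of $\ell_p$ and of Tsirelson's space are boundedly complete, so in these cases we contradict Theorem \ref{thm:main}(2).

Let $E=c_0$, and let $P$ be as in Proposition \ref{prop:scp}. Then $PX$ contains a copy of $c_0$. By the SCP and Sobczyk's theorem \cite[Theorem~2.f.5]{LT}, this copy is complemented in $X$, hence in $PX$. So $\Cal(c_0)$ is isomorphic to a corner of $\Cal(PX)$, and the latter algebra is isomorphic to $\B(c_0)$. However, an uncountable almost disjoint family of infinite subsets of $\N$ yields an uncountable bounded family of non-zero, mutually orthogonal idempotents in $\Cal(c_0)$. This contradicts Remark \ref{rem:orth}.

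The last assertion follows because the kernel of a surjective, non-injective homomorphism $\B(X)\to\B(Y)$ contains $\K(X)$, as shown in \cite[Section~2]{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vN}]
In each case we exhibit a determining homomorphism from $\B(\ell_2)$ into the given algebra, and appeal to Theorem \ref{thm:main}(2).

(1) If $M$ is not finite, it contains an infinite sequence of non-zero, equivalent, mutually orthogonal projections. If $p$ is their sum, then $pMp\cong\B(\ell_2)\,\overline\otimes\,M_0$ for a von Neumann algebra $M_0$; see \cite[Section~V.1]{Tak}. The homomorphism $a\mapsto a\otimes1$ is determining, since $\sum_ne_{nn}\otimes1=p$ strongly.

(2) The unital homomorphism $a\mapsto a\otimes1$ into the multiplier algebra is determining, since $\sum_ne_{nn}\otimes1=1$ strictly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unc}]
Let $\psi\colon\B(X)\to\B(\ell_p)$ be a surjective homomorphism with kernel $\K(X)$. Suppose that a complemented subspace of $X$ has an infinite unconditional decomposition. Grouping the summands, we may assume that each is infinite-dimensional. Let $Q_A\in\B(X)$, $A\subseteq\N$, be the associated uniformly bounded idempotents. Put $Q_n=Q_{\{n\}}$, $r_A=\psi(Q_A)$ and $r_n=\psi(Q_n)\ne0$. The finite sums of the $r_n$ are uniformly bounded. Since neither $\ell_p$ nor its dual contains $c_0$, the series $\sum_nr_n$ and $\sum_nr_n^*$ converge strongly and unconditionally.

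Choose unit vectors $y_n\in\Ran r_n$ and a bounded sequence of functionals $y_n^*\in\Ran r_n^*$ with $y_n^*(y_n)=1$. The two sequences are biorthogonal and weakly null. By the Bessaga--Pe\l czy\'nski selection principle, along some infinite set $N_0$ they are equivalent to the unit vector bases of $\ell_p$ and of its dual, respectively.

For $N\subseteq N_0$, the operator $d_N=r_N-\sum_{n\in N}r_n$ is an idempotent which annihilates every $r_n$ on both sides. If $N\cap N'$ is finite, then $d_Nd_{N'}=d_Nr_{N\cap N'}=0$. Applying Remark \ref{rem:orth} to an uncountable almost disjoint family, we find an infinite $N\subseteq N_0$ with
\begin{equation}\label{eq:normal}
r_N=\sum_{n\in N}r_n.
\end{equation}
The idempotent $r=\sum_{n\in N}y_n\otimes y_n^*$ has range $E=\overline{\operatorname{span}}\{y_n:n\in N\}$, and $(y_n)_{n\in N}$ is a block-stable basis of $E$.

Choose $T$ with $\psi(T)=r$, and let $R=\sum_{n\in N}Q_nTQ_n$. This series converges strongly, by the averaging argument of Lemma \ref{lem:basic}(1). We have $\psi(R)=r_N\psi(R)r_N$ and
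\[
r_m\psi(R)r_n=\delta_{mn}\,y_n\otimes y_n^*\qquad(m,n\in N).
\]
So $\psi(R)=r$ by \eqref{eq:normal}, and $R^2-R$ is compact. Lemma \ref{lem:riesz} gives an idempotent $P$ which commutes with every $Q_n$ and satisfies $P=PQ_N$ and $\psi(P)=r$. The operators $PQ_n$, $n\in N$, are the coordinate projections of an unconditional decomposition of $PX$, and $\psi(PQ_n)=y_n\otimes y_n^*$. Since $\psi$ induces an isomorphism of $\Cal(PX)$ onto $r\B(\ell_p)r=\B(E)$, the inverse of this isomorphism contradicts Theorem \ref{thm:diag}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Acuaviva and P. Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388.

\bibitem{AL} D. Amir and J. Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. 88 (1968), 35--46.

\bibitem{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

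\bibitem{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's Space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{D} H. G. Dales, \emph{Banach Algebras and Automatic Continuity}, Oxford Univ. Press, 2000.

\bibitem{DOT} M. De Chiffre, N. Ozawa and A. Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika 65 (2019), 98--118.

\bibitem{F} I. Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. 173 (2011), 619--661.

\bibitem{GKR} K. Grove, H. Karcher and E. A. Ruh, \emph{Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems}, Math. Ann. 211 (1974), 7--21.

\bibitem{H} B. Horv\'ath, \emph{When are full representations of algebras of operators on Banach spaces automatically faithful?}, Studia Math. 253 (2020), 259--282.

\bibitem{HK} B. Horv\'ath and T. Kania, \emph{Unital Banach algebras not isomorphic to Calkin algebras of separable Banach spaces}, arXiv:2101.09950.

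\bibitem{JPS} W. B. Johnson, N. C. Phillips and G. Schechtman, \emph{The SHAI property for the operators on $L^p$}, arXiv:2102.03966.

\bibitem{Kal} N. J. Kalton, \emph{Spaces of compact operators}, Math. Ann. 208 (1974), 267--278.

\bibitem{Kaz} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. 43 (1982), 315--323.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{LS} R. Liu and J. Shen, \emph{Inverse-limit detection envelopes as Calkin algebras}, arXiv:2609.32330.

\bibitem{Mot} P. Motakis, \emph{Separable spaces of continuous functions as Calkin algebras}, J. Amer. Math. Soc. 37 (2024), 1--37.

\bibitem{MP} P. Motakis and D. Puglisi, \emph{The compact operators on $c_0$ as a Calkin algebra}, arXiv:2403.04137.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

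\bibitem{Tar} M. Tarbard, \emph{Operators on Banach spaces of Bourgain--Delbaen type}, D.Phil. thesis, University of Oxford, 2013, arXiv:1309.7469.

\bibitem{V} J. Voigt, \emph{On the convex compactness property for the strong operator topology}, Note Mat. 12 (1992), 259--269.

\end{thebibliography}

\end{document}
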